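# Aharoni's rainbow cycle conjecture holds for large n, with sharp stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aharoni conjectured that an $n$-vertex graph with $n$ colour classes, each of at least $r$ edges, has a rainbow cycle of length at most $\lceil n/r\rceil$. DeVos et al. proved the case $r=2$. We prove the conjecture for every $r$ and every $n\ge\max\{5000r,\,2r^2-3r+1\}$. For $n\ge 5000r$ we show that it is equivalent to the Caccetta–Häggkvist conjecture. We also prove that a colouring which does not come from a digraph has a rainbow cycle of length at most $\frac{2n}{3r-1}+O(\sqrt{n/r})$. The coefficient $\frac2{3r-1}$ is best possible for every $r\ge2$.

## 1. Introduction

Graphs are finite and simple. An *$(n,r)$-colouring* is an $n$-vertex graph $G$ whose edges are partitioned into $n$ colour classes, each of size at least $r$. A subgraph is *rainbow* if its edges have distinct colours, and $\operatorname{rg}(G)$ is the length of a shortest rainbow cycle.

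**Conjecture** (Aharoni, see [1]). Every $(n,r)$-colouring satisfies $\operatorname{rg}(G)\le\lceil n/r\rceil$.

For $r\ge 2$, a vertex is the *centre* of a colour if it lies on every edge of that colour. Call an $(n,r)$-colouring *digraphic* if every vertex is a centre. The classes are then the out-stars of a digraph, and the rainbow cycles are its directed cycles. So the digraphic case is the Caccetta–Häggkvist conjecture: an $n$-vertex digraph of minimum outdegree at least $r$ has a directed cycle of length at most $\lceil n/r\rceil$.

### Previous results

Shen proved the Caccetta–Häggkvist conjecture for $n\ge 2r^2-3r+1$ [9], and proved the bound $n/r+73$ for all digraphs [10]. For general $(n,r)$-colourings the following bounds on $\operatorname{rg}(G)$ are known.

* $\lceil n/2\rceil$ for $r=2$: DeVos, Drescher, Funk, González Hermosillo de la Maza, Guo, Huynh, Mohar and Montejano [4].
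* $4n/9+7$ for $r=3$: Clinch, Goerner, Huynh and Illingworth [3].
* $O(n/r)$: Hompe and Spirkl [8].
* $n/r+O(r^5\log^2r)$: Hompe and Huynh [7].
* $n/r+5000$: Hao, Lei, Liu and Xu [6]. This is the best general bound.

None of these gives the conjectured bound for any $r\ge3$, even for large $n$. In the direction of stability, Guo [5] showed that $\operatorname{rg}(G)=O_\varepsilon(\log n)$ if $r\ge2$ and at least $\varepsilon n$ classes are not stars.

### New results

**Theorem 1.** If $r\ge3$ and $G$ is a non-digraphic $(n,r)$-colouring, then $\operatorname{rg}(G)<\max\{n/r,\,5000\}$.

**Corollary 2.** Let $r\ge1$.

(a) Aharoni's conjecture holds whenever $n\ge\max\{5000r,\,2r^2-3r+1\}$.

(b) If $n\ge5000r$, Aharoni's conjecture for $(n,r)$ is equivalent to the Caccetta–Häggkvist conjecture for $(n,r)$.

(c) Every $(n,r)$-colouring satisfies $\operatorname{rg}(G)\le\max\{n/r+73,\,5000\}$.

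*Proof.* The case $r=1$ is trivial and $r=2$ is [4]. For $r\ge3$, apply Theorem 1 to non-digraphic colourings. To digraphic ones apply, respectively, [9], the Caccetta–Häggkvist conjecture and [10]. The other implication in (b) is the standard one: colour each arc by its tail [1]. ∎

Thus each $r$ has at most finitely many counterexamples, and for $r\ge2502$ the range in (a) is exactly Shen's range for digraphs. Part (c) improves the bound of [6] for all $n$ and $r$.

Our second theorem determines the asymptotic effect of a single non-centre. It is new also for $r=2$, where it replaces the bound $\lceil n/2\rceil$ of [4] by $(2/5+o(1))n$ for non-digraphic colourings.

**Theorem 3.** There is an absolute constant $C$ such that, for all $r\ge2$, every non-digraphic $(n,r)$-colouring satisfies
$$\operatorname{rg}(G)\le\frac{2n}{3r-1}+C\sqrt{n/r}.$$
For all $r\ge2$ and $n\ge2(3r-1)$, some non-digraphic $(n,r)$-colouring has $\operatorname{rg}(G)\ge2\lfloor n/(3r-1)\rfloor$.

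Finally, let $f(n,n+k,r)$ be the largest rainbow girth of an $n$-vertex graph with $n+k$ classes of size at least $r$. Determining it is an open problem in [4] (for $r=2$) and in [3]. Let $\Gamma(m,k)$ be the largest girth of a graph with $m$ vertices and $m+k$ edges.

**Theorem 4.** Fix $k\ge1$. If $r\ge2$ and $m=\lfloor n/r\rfloor$ is large enough in terms of $k$, then
$$\Gamma(m,k)\le f(n,n+k,r)\le\Gamma(m,k)+O_k(\sqrt m).$$

For example, $f(n,n+1,2)=n/3+O(\sqrt n)$.

### Methods and credit

Deleting non-centres to obtain more colours than vertices goes back to [3, 4, 7, 8]. Joining vertices to random roots along shortest directed paths is the method of Hao, Lei, Liu and Xu [6].

Their proof already contains an intermediate estimate $0.882\,n/r+7.1t$, where $t$ is the number of non-centres. Its hypotheses include $\max\{t,r-1\}\ge10$ and a bound on $r$ polynomial in $n/r$. In their argument, deleting a vertex can cost a factor $r/(r-1)$, which cancels the whole gain when $r=3$.

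We add three ingredients.

* Proposition 8 couples two root sets, one with and one without the deleted vertex. This gives the sharp coefficient for every $r$.
* Proposition 9 deletes many vertices without requiring every star to survive.
* Proposition 10 reduces to $O(n/r)$ deletable vertices, however large $r$ is.

## 2. Tools

In Sections 2–5, $G$ has vertex set $V$ of size $n$ and at least $n$ colours, each with at least $r\ge2$ edges. We write
$$g=\operatorname{rg}(G),\qquad x=n/r.$$
Then $3\le g\le n$, and $x>2$ because $nr\le\binom n2$.

The *excess* of a graph $H$ is $e(H)-v(H)$. Put
$$\varphi(q)=\frac{3q}{2\log_2(q+1)}.$$
Then $\varphi(1)=3/2$ and $\varphi(q)/q$ is decreasing. Also $\varphi$ is concave, since $q/\ln(1+q)=\int_0^1(1+q)^u\,du$.

**Lemma 5** ([6, Lemma 2.1]). A graph of excess at least $q\ge1$ and girth at least $g$ has at least $g\varphi(q)$ edges.

*Proof.* Since [6] is a preprint, we recall its argument. Give every edge length 1. Join the components by bridges of length 0, and delete non-bridge edges until the excess is $q$. Prune leaves, suppress vertices of degree two, and split vertices of degree above three using edges of length 0. We obtain a cubic multigraph with $2q$ vertices and $3q$ edges. Its total length $W$ has not increased, and all its cycles have length at least $g$. By continuity we may assume that all lengths are positive.

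Start at a uniformly random point in a random direction. Travel a distance $h<g/2$, choosing uniformly between the two continuations at each vertex. The uniform distribution is stationary, so the number $B$ of vertices passed has mean $3qh/W$.

From a fixed starting point, each vertex is reached by at most one route. Hence there are at most $2q+2$ trajectories, and each has probability $2^{-B-1}$. So $\mathbb E\,2^B\le q+1$, and Jensen's inequality gives $3qh/W\le\log_2(q+1)$. Let $h\to g/2$. ∎

### Star systems

A *star system of degree $d\ge2$* consists of a set $S\subseteq V$ and distinct colours $c(v)$, $v\in S$, such that $v$ lies on at least $d$ edges of colour $c(v)$. The vertices of $N=V\setminus S$ are its *sinks*. Colours not of the form $c(v)$ are *spare*. If $G$ has $n+k$ colours, then $|N|+k$ of them are spare. The system is *admissible* if no sink is the centre of a spare colour.

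In the *canonical system*, $S$ is the set of all centres and $c(v)$ is a colour with centre $v$. It is admissible and has degree $r$, and its sinks are the non-centres.

Given a star system, let $D$ be the digraph with an arc $v\to u$ for each $v\in S$ and each edge $vu$ of colour $c(v)$. Directed cycles of $D$ are rainbow, so they have length at least $g$. In Sections 2–5, all distances are directed distances in $D$.

For a set $R\subseteq V$ of *roots*, let $\ell(v)$ be the distance from $v$ to $R$. The *cost* of an edge $uv$ of $G$ is $1+\ell(u)+\ell(v)$. The next lemma is a form of the forest contraction in [6].

**Lemma 6.** Let $E_0$ be a set of edges of finite cost and distinct colours, where each colour is spare or equals $c(z)$ for some $z\in R\cap S$. Then $G$ has a rainbow subgraph $H$, containing $R$ and of excess $|E_0|-|R|$, such that $e(H)$ is at most the total cost of $E_0$.

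*Proof.* At each $v$ with $0<\ell(v)<\infty$, fix an outgoing arc along which $\ell$ decreases. Follow these arcs from every end of every edge of $E_0$ to $R$. Let $H$ consist of $R$, $E_0$ and these paths. The path edges correspond bijectively to their tails, which are the vertices of $H$ outside $R$. The edge with tail $v$ has colour $c(v)$. All the assertions follow. ∎

Fix $v\in S$. Let $b_j$ be the number of vertices of $S\setminus\{v\}$ within distance $j$ from $v$. Let $m_j$ be the number of sinks within distance $j$ from $v$.

**Lemma 7.** For $j\ge1$,
$$b_j\ge(1-2/g)\,b_{j-1}+d-m_j. \tag{1}$$
Consequently, if $m_j\le d$, then
$$b_j\ge(d-m_j)\,j\,(1-j/g). \tag{2}$$

*Proof.* Chvátal and Szemerédi [2] proved that a digraph with $a$ vertices and minimum outdegree $\delta\ge1$ has a directed cycle of length at most $2a/(\delta+1)$. Hence every nonempty $A\subseteq V$ contains a vertex with at most $\max\{0,\,2|A|/g-1\}\le2(|A|-1)/g$ out-neighbours in $A$.

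Let $A$ consist of $v$ and the vertices counted by $b_{j-1}$. Some vertex of $A$ has at most $2b_{j-1}/g$ out-neighbours in $A$. It has at most $m_j$ out-neighbours in $N$, and its remaining out-neighbours are counted by $b_j-b_{j-1}$. This proves (1).

Since $b_0=0$ and $m_i\le m_j$ for $i\le j$, iteration gives $b_j\ge(d-m_j)\sum_{i=0}^{j-1}(1-2/g)^i$. Now (2) follows from $(1-2/g)^i\ge1-2i/g$. ∎

### Random roots

Given $\lambda>0$, let $Z$ contain each vertex of $S$ independently with probability $1-e^{-\lambda/d}$. Given $X\subseteq N$, chosen independently of $Z$, take
$$R=Z\cup(N\setminus X).$$
For $v\in S$, let $T(v)$ be the distance from $v$ to $R\setminus\{v\}$. We use three immediate facts.

* $\Pr(v\in Z)\le\lambda/d$, and $T(v)$ is independent of the event $v\in Z$.
* $\ell(v)\le T(v)$.
* If $z\in Z$ and $T(z)<\infty$, the first edge of a shortest path from $z$ to $R\setminus\{z\}$ has colour $c(z)$ and cost at most $T(z)$. We call it the *exit edge* of $z$.

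## 3. Deleting one sink

**Proposition 8.** Suppose $G$ has $n+k$ colours, where $k\ge0$. Suppose the canonical system has $\sigma$ spare colours and has a sink $v_0$. Let $\lambda>0$ satisfy $\xi:=(\lambda x+2\sigma)e^{-\lambda g/32}<1$, and put
$$M=1+\frac1\lambda+\frac8{\lambda^2g},\qquad \Lambda=\frac{(\lambda x+2\sigma)M+\sigma}{1-\xi}.$$
Then $G$ has nonempty rainbow subgraphs $H_1$ and $H_2$, of excess $k$ and $k+1$ respectively, with
$$e(H_1)+(r-1)\,e(H_2)\le r\Lambda .$$
If $v_0$ is isolated, we may also require $e(H_2)\le\Lambda$.

*Proof.* With one random set $Z$ and $d=r$, form the two root sets
$$R_1=Z\cup N,\qquad R_2=R_1\setminus\{v_0\}.$$
Let $T_1$ and $T_2$ be the corresponding functions $T$.

*Step 1: one vertex.* Fix $v\in S$. Let $h$ be its distance to $v_0$, and $J$ its distance to $N\setminus\{v_0\}$; either may be infinite. Put $\delta_j=r$ for $0\le j<h$ and $\delta_j=r-1$ for $j\ge h$. Since $T_1(v)=\min\{h,T_2(v)\}$,
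$$T_1(v)+(r-1)T_2(v)=\sum_{0\le j<T_2(v)}\delta_j. \tag{3}$$

The same numbers $\delta_j$ control the growth of the ball around $v$, because $r-m_j=\delta_j$ for $j<J$. Define
$$\beta_0=0,\qquad \beta_j=(1-2/g)\beta_{j-1}+\delta_j,\qquad a_j=\lambda\beta_j/r .$$
By (1), $b_j\ge\beta_j$ for $j<J$. Since $T_2(v)\le J$ always holds, we get
$$\Pr(T_2(v)>j)\le e^{-a_j}\quad\text{for all } j\ge0.$$

Let $L=\lceil g/8\rceil$. For $1\le j\le L$, write $\beta_j-\beta_{j-1}=\delta_j(1-u_j)$. Since $\delta_j\ge r/2$ and $\beta_{j-1}\le r(j-1)$,
$$0\le u_j=\frac{2\beta_{j-1}}{g\delta_j}\le\frac{4a_{j-1}}{\lambda g}\le\frac{4(j-1)}g\le\frac12 .$$
In particular $a_j-a_{j-1}\ge\lambda/4$, so
$$\Pr(T_2(v)>L)\le e^{-\lambda g/32}. \tag{4}$$
Also $1/(1-u_j)\le1+2u_j$, so
$$\delta_je^{-a_j}\le\frac r\lambda\Big(1+\frac{8a_{j-1}}{\lambda g}\Big)(a_j-a_{j-1})e^{-a_j}\le\frac r\lambda\int_{a_{j-1}}^{a_j}\Big(1+\frac{8a}{\lambda g}\Big)e^{-a}\,da .$$
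Let $Y(v)$ be the sum of $\delta_j$ over $0\le j<\min\{T_2(v),L\}$. The term $j=0$ equals $r$, and therefore
$$\mathbb E\,Y(v)\le r+\frac r\lambda\Big(1+\frac8{\lambda g}\Big)=rM. \tag{5}$$

*Step 2: the subgraphs.* Since $v_0$ is not a centre, we can fix an edge avoiding $v_0$ in each spare colour. Call the ends of these edges that lie in $S$ *terminals*, counted with multiplicity. There are at most $2\sigma$ terminals, and all other ends lie in $R_2$. Put
$$Q=r\sigma+\sum_{z\in Z}Y(z)+\sum_{v\text{ terminal}}Y(v).$$

By (5) and the independence noted in Section 2, $\mathbb EQ\le r\sigma+(\lambda x+2\sigma)rM$. By (4), with probability at least $1-\xi$, all terminals and all vertices of $Z$ have $T_2\le L$. Since $Q\ge0$, some such outcome has $Q\le r\Lambda$. Fix it.

For $i=1,2$, apply Lemma 6 to $R_i$, using the $\sigma$ fixed edges and the exit edges of $Z$ with respect to $R_i$. As $\sigma=|N|+k$, the resulting graph $H_i$ has excess $k+i-1$. Moreover,
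$$e(H_i)\le\sigma+\sum_{z\in Z}T_i(z)+\sum_{v\text{ terminal}}T_i(v).$$
By (3), $e(H_1)+(r-1)e(H_2)\le Q$. If $v_0$ is isolated, then $T_1=T_2$, and the same calculation gives $r\,e(H_2)\le Q$. ∎

When $k=0$, the graph $H_1$ contains a cycle, so $e(H_1)\ge g$. Lemma 5 gives $e(H_2)\ge3g/2$. Hence every non-digraphic $(n,r)$-colouring satisfies
$$\frac{3r-1}{2r}\,g\le\Lambda, \tag{6}$$
where $\sigma$ is now the number of non-centres. It remains to bound that number.

## 4. Many sinks

In this section $G$ has exactly $n$ colours.

**Proposition 9.** Suppose $g\ge5000$ and $G$ has an admissible star system of degree $d\ge2$ with $t$ sinks. Let $y\ge n/d$, and suppose $t\ge\max\{50,\,50y/g\}$. Put $q=\lfloor t/10\rfloor$ if $d\ge3$, and $q=\lfloor t/28\rfloor$ if $d=2$. Then
$$\tfrac12\,g\,\varphi(q)\le1.23\,y+13\,t .$$

*Proof.* Set $\rho=q/t$. Put $\eta=\rho^3$ if $d\ge3$, and $\eta=\rho^2$ if $d=2$. In the first case $1/12\le\rho\le1/10$, and in the second $1/55\le\rho\le1/28$. In both cases,
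$$\rho^d\le\eta\le\rho^2,\qquad \eta>10^{-4},\qquad 4\rho+10\eta/\rho\le\tfrac12. \tag{7}$$

Let $\lambda=10t/y$ and $\theta=0.979$. Let $L$ be the least integer with $e^{-\lambda\theta L}\le\eta$. Since $e^{-9.79}<10^{-4}$, we have $L\le\lceil y/t\rceil\le g/50+1$. Thus $1-L/g\ge\theta$.

Use random roots, with $X$ a uniformly random $q$-subset of $N$. Note that $\mathbb E|Z|\le\lambda n/d\le10t$.

*Step 1: distances.* For $v\in S$ and $j\le L$,
$$\Pr(T(v)>j)\le\rho^{m_j}e^{-\lambda b_j/d}.$$
If $m_j\ge d$, this is at most $\rho^d$. Otherwise, by (2), it is at most
$$(\rho^d)^{m_j/d}\,\big(e^{-\lambda\theta j}\big)^{1-m_j/d}.$$
In both cases it is at most $\max\{\eta,e^{-\lambda\theta j}\}$. By the choice of $L$,
$$\Pr(T(v)>L)\le\eta,\qquad \mathbb E\min\{T(v),L\}\le\sum_{j\ge0}e^{-\lambda\theta j}\le1+\frac1{\lambda\theta}. \tag{8}$$

Call $v\in S$ *bad* if $T(v)>L$, and call a sink *bad* if it lies in $X$. Two given distinct vertices are both bad with probability at most $\rho^2$. This is clear for two sinks, and otherwise follows from $\eta\le\rho^2$.

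*Step 2: spare colours.* Before sampling, choose *candidate* edges in each spare colour, adapting [7, Claim 4.1] and [6, Lemma 3.1].

* If the colour has an edge $e$ inside $S$, let $e$ be its only candidate.
* Otherwise take any edge $e$ of the colour. For each end $w\in N$ of $e$, also take an edge $e_w$ of the colour that avoids $w$. Such an edge exists by admissibility.

The candidates of one colour have at most two ends in $S$ altogether. Indeed, in the second case each candidate has at most one such end, and if there are three candidates then $e$ has none.

A colour *fails* if all its candidates have a bad end. In that event some end $w$ of $e$ is bad. If $w\in S$, this has probability at most $\eta\le\rho^2$. If $w\in N$, then $w$ and one of the two ends of $e_w$ must both be bad, which has probability at most $2\rho^2$. So a colour fails with probability at most $4\rho^2$.

*Step 3: counting.* Let $F$ be the number of failed colours plus the number of bad vertices in $Z$. By (7) and (8),
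$$\mathbb EF\le4t\rho^2+10t\eta\le q/2.$$
Let $E_0$ consist of one candidate without bad ends from each spare colour that does not fail, together with the exit edges of the vertices of $Z$ that are not bad. Then $|E_0|-|R|=q-F$. By (8), the total cost $W$ of $E_0$ satisfies
$$\mathbb EW\le t+(2t+10t)\Big(1+\frac1{\lambda\theta}\Big)\le13t+1.23y .$$

If $F<q$, Lemmas 5 and 6 give
$$W\ge g\varphi(q-F)\ge g\,(q-F)\,\varphi(q)/q .$$
If $F\ge q$, the inequality between the two outer terms is trivial. Taking expectations completes the proof. ∎

Proposition 9 gives $g=O((y/t+1)\log t)$, which is weak if $t$ is enormous. The next proposition handles that case.

**Proposition 10.** Let $y\ge x$ be an integer, and suppose $G$ has more than $5000y$ non-centres. Then at least one of the following holds:

(i) $g\le6\log_2(200y+1)$;

(ii) $G$ has an admissible star system of degree $d\ge\max\{3,\,r/100\}$ with exactly $5000y$ sinks.

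*Proof.* Since $n>5000y\ge5000n/r$, we have $r>5000$. Put $d=\lfloor r/50\rfloor$, so that $d\ge\max\{3,r/100\}$. Take a star system of degree $d$ with $|S|$ maximum, and let $U$ be its set of sinks. By maximality, every vertex of $U$ lies on fewer than $d$ edges of each spare colour. In particular, the system is admissible.

*Case 1: $|U|\le5000y$.* Remove non-centres from $S$ until there are exactly $5000y$ sinks. The new sinks are not centres. A new spare colour $c(v)$ has at least two edges at the non-centre $v$, so it has no centre at all. The system therefore stays admissible, and (ii) holds.

*Case 2: $|U|>5000y$.* Put $s=200y$ and $p=s/|U|$. Then $p<1/25$ and $rp\ge rs/n\ge200$. Let $A$ be a uniformly random $s$-subset of $U$. Independently, let $A'$ be the set obtained from $s$ independent uniform samples of $V$. Take $R=A\cup A'$.

Fix a spare colour and $r$ of its edges. Summing over these edges, let
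$$I=\sum_e p^{-|e\cap U|}\,\mathbf 1[e\cap U\subseteq A].$$
A given $i$-subset of $U$ lies in $A$ with probability at most $p^i$. For $i\le2$ this probability is at least $(1-1/s)p^i$. Hence $\mathbb EI\ge(1-1/s)r$. Each edge shares a vertex of $U$ with at most $2d$ other edges of its colour, so
$$\mathbb EI^2\le\sum_{e,e'}p^{-|e\cap e'\cap U|}\le r^2+\frac{2rd}p+\frac r{p^2}.$$
By the Cauchy–Schwarz inequality,
$$\Pr(I>0)\ge\frac{(1-1/s)^2\,p}{p+2d/r+1/(rp)}\ge\frac{0.99\,p}{0.085}\ge10p .$$

Given $A$ with $I>0$, choose an edge $e$ of the colour with $e\cap U\subseteq A$. An end of $e$ in $S$ has no out-neighbour in $A'$ with probability at most $(1-d/n)^s\le e^{-2}<1/4$. Thus the colour has an edge of cost at most 3 with probability at least $5p$.

There are $|U|$ spare colours, so in some outcome at least $5s$ of them have such an edge. Apply Lemma 6 to $|R|+s\le3s$ of these edges. We get a rainbow subgraph of excess $s$ with at most $9s$ edges. By Lemma 5, $g\le9s/\varphi(s)=6\log_2(s+1)$, which is (i). ∎

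## 5. The upper bounds

**Lemma 11.** Let $G$ be an $(n,r)$-colouring with $r\ge2$ and with $t$ non-centres.

(a) If $r\ge3$ and $g\ge\max\{x,5000\}$, then $t\le49$.

(b) For every $\varepsilon>0$ there are $x_0$ and $t_0$, independent of $r$, such that $x\ge x_0$ and $g\ge\varepsilon x$ imply $t\le t_0$.

*Proof.* In both parts we may assume $g\ge5000$. First let $y\ge x$ be an integer with $t>5000y$, and apply Proposition 10. In case (ii), apply Proposition 9 to the new system, with $100y$ in place of $y$ and with $q=500y$. This gives
$$\frac{375\,g\,y}{\log_2(500y+1)}\le123y+65000y.$$
So in either case,
$$t>5000y\quad\Longrightarrow\quad g\le174\log_2(500y+1). \tag{9}$$

(a) For $g\ge5000$ we have $g/\log_2(500g+1)>230$. Thus (9), with $y=g$, shows that $t\le5000g$.

Suppose $t\ge50$. Apply Proposition 9 to the canonical system with $y=g$. Then $q=\lfloor t/10\rfloor$ lies in $[5,500g]$ and satisfies
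$$\tfrac12\varphi(q)\le1.23+\frac{130(q+1)}{g}. \tag{10}$$
At $q=5$, the left side exceeds $1.45$ and the right side is at most $1.386$. At $q=500g$, the left side exceeds $375\cdot230=86250$ and the right side is below $65002$. The left side is concave in $q$ and the right side is linear. So (10) fails on the whole interval, a contradiction.

(b) For large $x$, (9) with $y=\lceil x\rceil$ shows that $t\le5000\lceil x\rceil$. If $t\ge\max\{50,50/\varepsilon\}$, apply Proposition 9 to the canonical system with $y=x$. As $q\ge t/55$, we get
$$\varepsilon x\le g=O\Big(\frac{x\log t}t+\log x\Big)$$
with an absolute implied constant. For large $x$, this bounds $t$ in terms of $\varepsilon$. ∎

**Proof of Theorem 1.** Suppose $g\ge\max\{x,5000\}$. By Lemma 11(a), the canonical system has $1\le\sigma\le49$. Take $\lambda=1/6$ in Proposition 8. Then
$$M=7+288/g\le7.06,\qquad \xi\le(g/6+98)\,e^{-g/192}<10^{-8},$$
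and
$$(\lambda x+2\sigma)M+\sigma\le7.06\,(g/6+98)+49<1.325\,g .$$
Hence $\Lambda<1.33g$. But for $r\ge3$, (6) gives $\Lambda\ge4g/3$, a contradiction. ∎

**Proof of the upper bound in Theorem 3.** If $x$ is bounded, then so is $g$: use Theorem 1 for $r\ge3$, and $g\le n=2x$ for $r=2$. So, by enlarging $C$, we may assume that $x$ is large. We may also assume $g>2n/(3r-1)>2x/3$.

By Lemma 11(b), $\sigma=O(1)$. Take $\lambda=x^{-1/2}$ in Proposition 8. Then $M\le\sqrt x+13$ and $\xi=O(\sqrt x\,e^{-\sqrt x/48})$, so $\Lambda\le x+O(\sqrt x)$. By (6),
$$g\le\frac{2r}{3r-1}\,\Lambda\le\frac{2n}{3r-1}+O(\sqrt x),$$
and all implied constants are absolute. ∎

## 6. Constructions, and more than n colours

Let $K$ be a graph in which some edges are oriented, so that each vertex $u$ has exactly one outgoing edge $u\to u^+$. A *coloured blow-up* of $K$ replaces each vertex $u$ by a nonempty set $V_u$ and has two kinds of colours:

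* for each $u$ and each $a\in V_u$, one colour consisting of all edges from $a$ to $V_{u^+}$, oriented away from $a$;
* for each unoriented edge $uw$ of $K$, one colour consisting of some unoriented edges between $V_u$ and $V_w$.

**Lemma 12.** The rainbow girth of a coloured blow-up is at least the girth of $K$.

*Proof.* Suppose a rainbow cycle uses an unoriented edge. Its projection to $K$ is then a closed walk using some edge exactly once, and so contains a cycle. Otherwise, since each vertex is the tail of at most one of its edges, the cycle is directed. Its projection is a directed closed walk, which again contains a cycle of $K$. ∎

**Proof of the lower bound in Theorem 3.** Let $h=\lfloor n/(3r-1)\rfloor\ge2$. Let $K$ consist of

* a directed cycle $u_0\to u_1\to\dots\to u_{2h-1}\to u_0$,
* a directed path $w_{h-1}\to\dots\to w_1\to u_0$, and
* the unoriented edge $w_{h-1}u_h$.

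Thus $K$ is the union of three internally disjoint $u_0$–$u_h$ paths of length $h$, and has girth $2h$.

Blow up $u_{h+1},\dots,u_{2h-1}$ to sets of size $r-1$, and all other vertices to sets of size $r$. For the unoriented edge use a matching of size $r$. Add one more vertex $v_0$. Join each vertex of $V_{u_h}\cup\dots\cup V_{u_{2h-2}}$ to $v_0$ by an edge of that vertex's own colour, oriented towards $v_0$.

There are now $(3r-1)h-r+2\le n$ vertices. Enlarge $V_{w_{h-1}}$, giving each new vertex its star, until there are exactly $n$. The result has $n-1$ stars and one matching, each with at least $r$ edges. It is not digraphic, since $v_0$ is not a centre.

By Lemma 12, a rainbow cycle avoiding $v_0$ has length at least $2h$. On a rainbow cycle through $v_0$, both edges at $v_0$ point into $v_0$, and no vertex is the tail of two edges. The cycle therefore consists of one matching edge and two directed paths from its ends to $v_0$. The path starting in $V_{w_{h-1}}$ has length at least $(h-1)+h+1=2h$. Hence $\operatorname{rg}\ge2h$. ∎

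**Proof of Theorem 4.** *Lower bound.* Take a graph $K$ with $m$ vertices, $m+k$ edges and girth $\Gamma(m,k)$. We may assume that $K$ is connected, since moving an edge from a cycle to join two components does not decrease the girth. Orient a connected spanning subgraph with $m$ edges so that every outdegree is 1. Take a coloured blow-up with parts of size at least $r$ and total size $n$, using $r$ edges for each of the $k$ unoriented edges. It has $n+k$ colours of size at least $r$, and Lemma 12 applies.

*Upper bound.* Taking $k+1$ cycles through one vertex shows that $\Gamma(m,k)\ge m/(k+1)$ for large $m$. Adding a pendant edge shows that $\Gamma(\cdot,k)$ is nondecreasing. Contracting an edge shows that $\Gamma(m+1,k)\le\Gamma(m,k)+1$ for large $m$.

Let $G$ have $n+k$ colours of size at least $r$, and put $g=\operatorname{rg}(G)$ and $x=n/r$. We may assume $g\ge m/(k+1)\ge x/(2k+2)$. Deleting $k$ colour classes does not decrease the rainbow girth and creates no centres. So by Lemma 11(b), $G$ has $O_k(1)$ non-centres.

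Add an isolated vertex $v_0$. The new graph has $n+1$ vertices and $(n+1)+(k-1)$ colours, and its canonical system has $\sigma=O_k(1)$. Proposition 8, with $\lambda=x^{-1/2}$, gives a rainbow subgraph $H_2$ of excess $k$ with $e(H_2)\le m+O_k(\sqrt m)$. Therefore
$$g\le\Gamma(v(H_2),k)\le\Gamma(m,k)+O_k(\sqrt m).\qquad∎$$

**What remains open.** We do not settle Aharoni's conjecture for $n<5000r$; for $r=3$ this leaves $n<12000$. For $5000r\le n<2r^2-3r+1$, what remains is exactly the Caccetta–Häggkvist conjecture. We also do not know whether the error term in Theorem 3 can be made constant.
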